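\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\St}{\mathbb S}
\newcommand{\rp}{\mathbb RP^2}
\newcommand{\Sym}{\mathfrak S}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The Borsuk-Ulam theorem for finite group actions\\ and maps into a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let a finite group $G$ act freely on a closed surface $M$, and let $S$ be the plane or a closed surface. The triple $(M,G,S)$ has the Borsuk-Ulam property if no continuous map $M\to S$ is injective on every orbit. Gon\c calves and Guaschi classified these triples for $G=\Z_2$ and $S$ closed. We classify them for an arbitrary permutation group $G$ of degree $m$ and every $S$, provided that $\dim H^1(M/G;\Z_2)\geq 8m^5$. If $G$ is solvable and $S$ is closed and different from the sphere, we classify them in every genus, unless $S$ is orientable and $M/G$ is the non-orientable surface of genus $3$. In that case the answer may depend on the genus of $S$: there is an action of $\Z_6$ that has the property for the orientable surface of genus $g$ if and only if $g\neq 0,2$. We also prove that every homomorphism from an orientable surface group of genus at least $4n^5$ to the symmetric group of degree $n$ lifts to the braid group.
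\end{abstract}

\section{Introduction}

The Borsuk-Ulam theorem says in dimension two that each map from $\St^2$ to $\R^2$ identifies two antipodal points. More generally, let $G$ be a non-trivial finite group acting freely on a space $M$, and let $f\colon M\to S$ be a continuous map. An orbit is \emph{singular} for $f$ if $f$ is not injective on it, and $(M,G,S)$ has the \emph{Borsuk-Ulam property} if every $f$ has a singular orbit. In this paper $M$ is a closed connected surface, $\Sigma=M/G$, and $S$ is either $\R^2$ or a closed connected surface.

For $G=\Z_2$, the triples with this property were determined by Gon\c calves~\cite{Go} if $S=\R^2$, and by Gon\c calves and Guaschi~\cite{GG} if $S$ is closed. The results that we know of for larger groups concern the target $\R^2$. Cyclic groups were treated by Gon\c calves, Guaschi and Laass~\cite{GGL}, and an action of $\Z_2\oplus\Z_2$ on the torus in~\cite{GMV}. For this target, the property fails precisely when the covering $M\to\Sigma$ embeds fibrewise in $\Sigma\times\R^2$, or equivalently when its monodromy lifts to the Artin braid group~\cite{Ha}. If $\Sigma$ is orientable, such an embedding exists when $G$ is solvable by work of Petersen~\cite{Pe} (see \cite[Section~1]{Me}), and when the genus of $\Sigma$ exceeds a non-explicit function of $|G|$ by work of Funar and Pagotto~\cite{FP}. Our aim is to allow any group, any quotient surface and any target.

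We write $S_g$ and $N_l$ for the closed orientable and non-orientable surfaces of genus $g$ and $l$, and $\beta(Z)=\dim H^1(Z;\Z_2)$, so that $\beta(S_g)=2g$ and $\beta(N_l)=l$. Let $\Sym_m$ be the symmetric group, and let $\mu(G)$ be the least $m\geq 0$ such that every non-Abelian composition factor of $G$ embeds in $\Sym_m$. Thus $\mu(G)=0$ if $G$ is solvable.

If the Abelianisation of $G$ satisfies $|G_{\mathrm{Ab}}|\equiv 2 \bmod 4$, then $G$ has exactly one non-trivial homomorphism to $\Z_2$, and it defines a class $\chi\in H^1(\Sigma;\Z_2)$. We call the action \emph{critical} if $|G_{\mathrm{Ab}}|\equiv 2\bmod 4$ and $\chi^2\neq 0$. This forces $\Sigma$ to be non-orientable. We call the triple $(M,G,S)$ \emph{exceptional} if the action is critical and one of the following holds:
\begin{enumerate}[(E1)]
\item $S=\R^2$.
\item $S=\St^2$, $M$ is orientable and $|G|>2$.
\item $S$ is closed and different from $\St^2$, and $\Sigma=\rp$.
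\item $S=S_g$ with $g\geq 1$, and either $\Sigma=N_2$, or $\Sigma=N_3$ and $M$ is non-orientable.
\end{enumerate}
Our main results are the following three theorems.

\begin{thm}\label{th:nonexc}
Suppose that $G$ is solvable, or more generally that $\beta(\Sigma)\geq 8\mu(G)^5$. If $(M,G,S)$ is not exceptional then it does not have the Borsuk-Ulam property.
\end{thm}

For exceptional triples, the answer depends on the order of $G$ modulo $4$.

\begin{thm}\label{th:two}
Let $(M,G,S)$ be exceptional, with $|G|\equiv 2\bmod 4$. Consider the condition
\begin{equation}\label{eq:star}
\Sigma=N_3 \quad\text{and}\quad S=S_g, \text{ where $g$ is even and } 2\leq g<|G|/2.
\end{equation}
\begin{enumerate}[(a)]
\item If \eqref{eq:star} is not satisfied then $(M,G,S)$ has the Borsuk-Ulam property.
\item If \eqref{eq:star} is satisfied then every map $M\to S$ of degree zero modulo $2$ has a singular orbit.
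\item If \eqref{eq:star} is satisfied and $G$ has a cyclic quotient of order $2g+2$ then $(M,G,S)$ does not have the Borsuk-Ulam property.
\end{enumerate}
\end{thm}

\begin{thm}\label{th:four}
Let $G$ be a subgroup of $\Sym_m$ whose order is divisible by $4$, and suppose that $\beta(\Sigma)\geq\max\{8\mu(G)^5,\,6m^3+6\}$. Then there is no $S$ for which $(M,G,S)$ has the Borsuk-Ulam property.
\end{thm}

Together they yield the following classification.

\begin{cor}\label{cor:class}
In each of the cases below, $(M,G,S)$ has the Borsuk-Ulam property if and only if it is exceptional and $|G|\equiv 2\bmod 4$.
\begin{enumerate}[(a)]
\item $G$ is any subgroup of $\Sym_m$, and $\beta(\Sigma)\geq 8m^5$.
\item $G$ has a normal $2$-complement (for example $G$ is Abelian, nilpotent or supersolvable, or $4\nmid|G|$), and \eqref{eq:star} is not satisfied.
\item $G$ is solvable, and either $S$ is non-orientable, or $S=S_g$ with $g\geq 1$ and $\Sigma\neq N_3$.
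\end{enumerate}
\end{cor}

Part~(b) contains the classification of~\cite{GG} for involutions of surfaces and the main theorem of~\cite{GGL}. The case $\Sigma=N_3$, which is settled in~\cite{GG} by a computation in a nilpotent quotient of a surface braid group, follows here from one cohomological identity. Two of the phenomena above do not occur for involutions. First, the property may hold for maps from a surface to $\St^2$. Secondly, it need not be monotone in the genus of the target. Indeed, the homomorphism
\[
\pi_1(N_3)=\langle v,a,b\mid v^2[a,b]\rangle\to\Z_6,\qquad v\mapsto 3,\quad a\mapsto 1,\quad b\mapsto 0,
\]
defines a critical action of $\Z_6$ on $N_8$, and by Theorems~\ref{th:nonexc} and~\ref{th:two}, the triple $(N_8,\Z_6,S_g)$ has the Borsuk-Ulam property if and only if $g\notin\{0,2\}$.

To deal with non-solvable groups, we prove an embedding theorem for arbitrary finite coverings of surfaces (Theorem~\ref{th:cover}). It has the following consequence, which replaces the non-explicit bound in the unramified case of~\cite{FP} by a polynomial one.

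\begin{cor}\label{cor:braid}
If $g\geq 4n^5$ then every homomorphism $\pi_1(S_g)\to\Sym_n$ lifts to the braid group $B_n$.
\end{cor}

We do not obtain a classification of all triples. We do not know whether the lower bounds on $\beta(\Sigma)$ may be removed from Theorems~\ref{th:nonexc} and~\ref{th:four}. For $\Sigma$ orientable and $S=\R^2$, this is the question, discussed in~\cite{Me,FP}, of whether every regular covering of $\Sigma$ embeds in $\Sigma\times\R^2$. We also leave open the triples of Theorem~\ref{th:two}(b) to which part~(c) does not apply.

Section~\ref{sec:gen} contains the basic facts about embeddings of coverings in plane bundles, and Section~\ref{sec:large} the embedding theorem. Theorems~\ref{th:nonexc}, \ref{th:two} and~\ref{th:four} are proved in Sections~\ref{sec:nonexc}, \ref{sec:two} and~\ref{sec:four} respectively. In the Appendix, we show that an $n$-sheeted covering is trivial over all but $n^3$ of the handles of its base, if these are suitably chosen.

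\section{Generalities}\label{sec:gen}

Cohomology has coefficients in $\Z_2$ unless stated otherwise, and we often omit pull-backs from the notation. Let $Z$ be a closed connected surface, and let $w=w_1(Z)$. Then $x^2=wx$ for all $x\in H^1(Z)$. We call $\lambda\in H^1(Z)$ \emph{integral} if it lifts to $H^1(Z;\Z)$. This happens if and only if $\lambda^2=0$. Let $L_\lambda$ be the real line bundle with $w_1(L_\lambda)=\lambda$, and let $E_\lambda=L_\lambda\oplus\R$. In particular, $E_0$ is the trivial plane bundle.

For a finite covering $p\colon Y\to Z$, the transfer $\tr\colon H^1(Y)\to H^1(Z)$ satisfies
\begin{equation}\label{eq:transfer}
\langle y\cdot p^*x,[Y]\rangle=\langle \tr(y)\cdot x,[Z]\rangle .
\end{equation}
If $p$ is the covering $M/K\to M/H$ given by subgroups $K\subset H$ of $G$, and $y$ comes from a homomorphism $K\to\Z_2$, then $\tr(y)$ comes from its group-theoretic transfer $H\to\Z_2$.

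We say that $p$ \emph{embeds} in a plane bundle $E$ over $Z$ if there is an injective map $Y\to E$ over $Z$. Thus $p$ embeds in $E_0$ if and only if some map $Y\to\R^2$ is injective on the fibres of $p$. Since every $S$ contains a copy of $\R^2$, an embedding of $M\to\Sigma$ in $E_0$ rules out the Borsuk-Ulam property for all targets. For trivial bundles, the next lemma is the device used by Petersen for solvable coverings.

\begin{lem}\label{lem:cable}
Let $q\colon Y'\to Y$ and $p\colon Y\to Z$ be finite coverings.
\begin{enumerate}[(a)]
\item If $p$ embeds in $E$ and $q$ embeds in $p^*E$ then $p\circ q$ embeds in $E$.
\item If $f\colon Y\to S$ is injective on the fibres of $p$ and $q$ embeds in $f^*TS$ then $f\circ q$ is homotopic to a map that is injective on the fibres of $p\circ q$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e'$ be the embedding of $q$, and in (a) let $e$ be that of $p$. By compactness, the maps $y\mapsto e(q(y))+\delta e'(y)$ and $y\mapsto\exp_{f(q(y))}(\delta e'(y))$ have the required properties for small $\delta>0$.
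\end{proof}

Given $p\colon Y\to Z$, let $D(p)\to Z$ be the covering whose points are the unordered pairs of distinct points of a fibre of $p$. The two orderings of a pair define a double covering of $D(p)$, whose class we denote by $\varepsilon$. For a map $e\colon Y\to E_\lambda$ over $Z$, the differences $e(y)-e(y')$ define a section of the bundle
\[
\xi=L_\varepsilon\otimes E_\lambda=L_{\varepsilon+\lambda}\oplus L_\varepsilon
\]
over $D(p)$, whose zeros are the double points of $e$. Hence if $p$ embeds in $E_\lambda$ then $w_2(\xi)=0$, that is,
\begin{equation}\label{eq:obs}
\varepsilon(\varepsilon+\lambda)=0\quad\text{in } H^2(D(p)).
\end{equation}
This is the usual double point obstruction, compare~\cite{DH} and~\cite[Section~1]{Me}.

\begin{lem}\label{lem:steps}
\mbox{}
\begin{enumerate}[(a)]
\item If \eqref{eq:obs} holds then the Euler class of $\xi$, with twisted integer coefficients, is zero.
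\item A double covering that satisfies \eqref{eq:obs} embeds in $E_\lambda$.
\item If $\lambda$ is integral, every regular covering of $Z$ with cyclic group of odd order $d$ embeds in $E_\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The bundle $\xi$ has an orientation-reversing automorphism, so twice its Euler class is zero. On a component of $D(p)$ where $w_1(\xi)=w$, this class lies in a group isomorphic to $\Z$, so it vanishes. On any other component it lies in a group isomorphic to $\Z_2$, and is determined by its reduction $w_2(\xi)$.

(b) Here $D(p)=Z$. By (a), $\xi$ has a nowhere zero section. This is a nowhere zero map $Y\to E_\lambda$ over $Z$ that takes opposite values at the two points of each fibre.

(c) The monodromy and $\lambda$ define a homomorphism $H_1(Z;\Z)\to\Z_d\times\Z_2\cong\Z_{2d}$. It kills the torsion subgroup, which has order at most $2$, so it lifts to $\Z$. The covering and the bundle are therefore pulled back by the same map $Z\to\St^1$. Over $\St^1$, any finite covering embeds in any plane bundle by general position.
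\end{proof}

We write $Z=Z_0\#kT$ for the connected sum of $Z_0$ with $k$ tori. A covering or a bundle over $Z$ is obtained by \emph{adding $k$ trivial handles} if it is pulled back from $Z_0$ by the pinch map $Z\to Z_0$. Up to homeomorphism, the result does not depend on where the handles are attached.

\begin{prop}\label{prop:core}
Every $n$-sheeted covering of a closed connected surface $Z$ is obtained by adding trivial handles to a covering of a closed surface $Z_0$ with $\beta(Z_0)\leq 2n^3+2$.
\end{prop}

\begin{proof}
The surface $Z$ contains an orientable subsurface of genus at least $(\beta(Z)-2)/2$ with one boundary component. Apply Proposition~\ref{prop:app} of the Appendix to it.
\end{proof}

\begin{rem}
As in~\cite{GG}, the domain need not be a surface. Let $G$ act freely and cellularly on a connected $CW$-complex $X$, and suppose that $\pi_1(X/G)\cong\pi_1(\Sigma)$, where $\Sigma\neq\St^2,\rp$. Let $M\to\Sigma$ be the corresponding covering. Since $\Sigma$ is aspherical and $2$-dimensional, the isomorphism and its inverse are induced by maps, and these lift to equivariant maps $X\to M$ and $M\to X$. So $(X,G,S)$ has the Borsuk-Ulam property if and only if $(M,G,S)$ does, whatever the target and the dimension of $X$.
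\end{rem}

\section{The case of a base of large genus}\label{sec:large}

We now show that \eqref{eq:obs} is the only obstruction when the genus is large compared with the number of sheets.

\begin{thm}\label{th:cover}
Let $p\colon Y\to Z$ be an $n$-sheeted covering, not necessarily connected or regular, of a closed connected surface with $\beta(Z)\geq 8n^5$, and let $\lambda\in H^1(Z)$. Then $p$ embeds in $E_\lambda$ if and only if \eqref{eq:obs} holds.
\end{thm}

\begin{proof}
Suppose that \eqref{eq:obs} holds and that $n\geq 2$. Apply Proposition~\ref{prop:core}. On the union of the trivial handles, $\lambda$ is either zero or dual to a non-separating simple closed curve, so it vanishes if we give up one suitably chosen handle. Hence $Z=Z_0\#kT$, where $\beta(Z_0)\leq 2n^3+4$, and both $p$ and $\lambda$ are pulled back from $Z_0$. Let $p_0\colon Y_0\to Z_0$ be the resulting covering. The pinch map $D(p)\to D(p_0)$ induces a bijection on components, and has degree one modulo $2$ on each. So $p_0$ satisfies \eqref{eq:obs}.

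The sphere, the torus and $\rp$ have simplicial triangulations with $4$, $14$ and $10$ triangles. Taking connected sums, we triangulate $Z_0$ with at most $8\beta(Z_0)+4\leq 16n^3+36$ triangles. Choose generic values in $E_\lambda$ at the vertices of $Y_0$, and extend them affinely, using the flat structure of $E_\lambda$, to a map $e\colon Y_0\to E_\lambda$ over $Z_0$. Over each triangle, each pair of sheets contributes at most one zero to the associated section of $\xi$. By genericity, the zeros are non-degenerate, lie over the interiors of the triangles, and have distinct images in $Z_0$. Their number $r$ is at most $\binom n2(16n^3+36)$, so
\[
r+\beta(Z_0)\leq n(n-1)(8n^3+18)+2n^3+4\leq 8n^5\leq\beta(Z).
\]
Thus $r\leq 2k$.

The indices of the zeros take values in the orientation system of $TD(p_0)\oplus\xi$, and the resulting $0$-cycle is dual to the Euler class, which is zero by Lemma~\ref{lem:steps}(a). On a component where this system is trivial, there are as many positive zeros as negative ones. On any other component, the number of zeros is even, and any two may be joined by a path along which their indices are opposite. We may therefore group all of the zeros into pairs, each joined by a path in $D(p_0)$ along which the indices are opposite.

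Treat the pairs one after the other. Perturb the path so that the projection of its interior avoids the images of the other zeros and the discs chosen previously. Push the image of the first zero along this projection by an isotopy of $Z_0$, stopping just short of the image of the second. The isotopy lifts to $Y_0$ and to $E_\lambda$, and so transports $e$. In the end, we obtain $r/2$ disjoint discs in $Z_0$, outside of which $e$ is an embedding, such that over each disc there are exactly two zeros. They belong to the same pair of sheets and have opposite indices.

Over such a disc, trivialise the covering and the bundle. The restriction of $e$ to the boundary is a loop in the ordered configuration space of $n$ points of $\R^2$. Its class in the pure braid group is the product of a conjugate of a standard generator $A_{i,j}$ and a conjugate of $A_{i,j}^{-1}$, so it is a commutator. The loop thus extends over a torus with one hole, which we substitute for the disc. This gives an embedding of the covering obtained from $p_0$ by adding $r/2$ trivial handles. Since $r/2\leq k$, it pulls back by a pinch map to an embedding of $p$.
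\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:braid}]
Let $p$ be the covering defined by the homomorphism. Since $D(p)$ is orientable, $\varepsilon^2=0$, and $p$ embeds in $E_0$ by Theorem~\ref{th:cover}. The embedding defines a map from $S_g$ to the unordered configuration space of $n$ points of $\R^2$, which induces the lift.
\end{proof}

\section{The non-exceptional case}\label{sec:nonexc}

From now on, $H$ denotes the smallest normal subgroup of $G$ such that $G/H$ is a $2$-group. It has no subgroup of index $2$, and $\mu(H)=\mu(G)$. A $2$-group whose Abelianisation has order $2$ is itself of order $2$, so $|G/H|=2$ if and only if $|G_{\mathrm{Ab}}|\equiv 2\bmod 4$. We study the coverings $M\to M/H$ and $M/H\to\Sigma$ separately.

\begin{prop}\label{prop:H}
Let $K$ be a finite group with no subgroup of index $2$ that acts freely on $M$. If $\beta(M/K)\geq 8\mu(K)^5$ and $\lambda\in H^1(M/K)$ is integral then $M\to M/K$ embeds in $E_\lambda$.
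\end{prop}

\begin{proof}
Take a composition series of $K$, embed each non-Abelian factor in $\Sym_{\mu(K)}$, and refine the series using the pointwise stabilisers of $\{1\},\{1,2\},\dots$ in these factors. We obtain a chain $K=K_0\supset\dots\supset K_s=\{1\}$ in which $K_{i+1}$ is either normal of prime index in $K_i$, or has index at most $\mu(K)$. By Lemma~\ref{lem:cable}(a), it suffices to embed each covering $p_i\colon M/K_{i+1}\to M/K_i$ in $E_\lambda$.

A component of $D(p_i)$ has the form $M/K'$, where $K'\subset K_i$ is the stabiliser of a pair of cosets, and on it $\varepsilon$ comes from a homomorphism $K'\to\Z_2$. Its transfer to $M/K$ comes from a homomorphism $K\to\Z_2$, and so is zero. By \eqref{eq:transfer},
\[
\langle\varepsilon(\varepsilon+\lambda),[M/K']\rangle=\langle\varepsilon(w+\lambda),[M/K']\rangle=\langle\tr(\varepsilon)(w+\lambda),[M/K]\rangle=0 .
\]
Thus $p_i$ satisfies \eqref{eq:obs}. If $K_{i+1}$ is normal of prime index, apply part (b) or (c) of Lemma~\ref{lem:steps}. Otherwise $\mu(K)>0$, the Euler characteristic of $M/K$ is negative, and $\beta(M/K_i)\geq\beta(M/K)\geq 8\mu(K)^5$. So Theorem~\ref{th:cover} applies.
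\end{proof}

\begin{prop}\label{prop:Q}
If a $2$-group $Q$ of order at least $4$ acts freely on a closed connected surface $Y$ then $Y\to Y/Q$ embeds in $E_0$.
\end{prop}

\begin{proof}
There is a non-trivial homomorphism $x\colon Q\to\Z_2$ such that $x^2=0$ in $H^2(Y/Q)$. If $Q$ is not cyclic, this is because $x\mapsto x^2$ is a linear form on a space of dimension at least $2$. If $Q$ is cyclic, it is because $x$ lifts to $\Z_4$, and $x^2$ is the Bockstein of $x$. Let $Q'=\ker x$. Then $Y/Q'\to Y/Q$ embeds in $E_0$ by Lemma~\ref{lem:steps}(b), and it remains to embed $Y\to Y/Q'$.

If $|Q'|\geq 4$, use induction. If $|Q'|=2$, let $y\colon Q'\to\Z_2$ be the isomorphism. Its transfer is the homomorphism $u\mapsto y(u^2)$ on $Q$, which is $0$ if $Q\cong\Z_2\oplus\Z_2$, and $x$ if $Q\cong\Z_4$. In both cases $\tr(y)\,w=\tr(y)^2=0$. So $y^2=yw=0$ by \eqref{eq:transfer}, and Lemma~\ref{lem:steps}(b) applies again.
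\end{proof}

\begin{cor}\label{cor:noncrit}
If the action is not critical and $\beta(M/H)\geq 8\mu(G)^5$ then $M\to\Sigma$ embeds in $E_0$.
\end{cor}

\begin{proof}
Either $|G/H|\neq 2$, or $|G/H|=2$ and $\chi^2=0$. So $M/H\to\Sigma$ embeds in $E_0$ by Proposition~\ref{prop:Q} or Lemma~\ref{lem:steps}(b), the case $G=H$ being trivial. Now use Proposition~\ref{prop:H} and Lemma~\ref{lem:cable}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nonexc}]
The hypothesis implies that $\beta(M/H)\geq 8\mu(G)^5$. By Corollary~\ref{cor:noncrit}, we may assume that the action is critical. Then $Y=M/H$ is the double covering of $\Sigma$ with class $\chi$, and $S$ is closed. Since $w\neq 0$, and $\chi$ is the only non-zero class that comes from $G$, each of $M$ and $Y$ is orientable if and only if $\chi=w$. By Proposition~\ref{prop:H} and Lemma~\ref{lem:cable}(b), it suffices to find a map $f\colon Y\to S$ that is injective on the fibres of $Y\to\Sigma$, and such that, if $H\neq\{1\}$, we have $f^*TS\cong E_\lambda$ for some integral $\lambda$.

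\medskip\noindent\emph{Case (1): $S=\St^2$.} The classifying map of $\chi$ may be deformed into $\rp$, and then it lifts to an odd map $f\colon Y\to\St^2$. If $H\neq\{1\}$ then $Y$ is non-orientable, because (E2) does not hold. The Euler class of the oriented bundle $f^*TS$ is divisible by $2$ in $H^2(Y;\Z)\cong\Z_2$, so this bundle is trivial.

\medskip\noindent\emph{Case (2): $S$ is non-orientable and $\chi\neq w$.} By Poincar\'e duality, there exists $\lambda\in H^1(\Sigma)$ such that $\lambda w=0$ and $\lambda\chi\neq 0$. Then $\lambda$ is integral, so it is induced by a map $\Sigma\to\St^1$. Composing with a one-sided curve of $S$, we obtain $h\colon\Sigma\to S$ such that $h^*TS\cong E_\lambda$. As $\chi(\chi+\lambda)=0$, the covering $Y\to\Sigma$ embeds in $E_\lambda$. Lemma~\ref{lem:cable}(b), applied to $h$ and the identity covering of $\Sigma$, yields $f$.

\medskip\noindent\emph{Case (3): the remaining triples.} The class $\chi$ is dual to a simple closed curve, which is one-sided since $\chi^2\neq 0$. Hence $\Sigma=\rp\#\Sigma'$, where $\chi$ is pulled back from $\rp$, and $\Sigma'$ is orientable if and only if $\chi=w$. If $S$ is non-orientable then $\Sigma'$ is orientable, and $\Sigma'\neq\St^2$ since (E3) does not hold. If $S$ is orientable then $\Sigma'\neq\St^2,N_1,N_2$ since (E3) and (E4) do not hold. In both cases $\Sigma'$ has a torus summand, so $\chi$ is pulled back by a pinch map $\Sigma\to\rp\#T$.

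We now use a geometric form of a construction of~\cite{GG}. Choose two simple closed curves of $S$ that meet transversally in exactly one point, and let $V$ be a regular neighbourhood of their union. Their product is a map $T\to V\times V$ that meets the diagonal once, transversally. Removing a small disc from $T$, we obtain a map from a torus with one hole to the ordered configuration space of two points of $V$. On the boundary, the two points make one full turn about each other in a disc. In the unordered configuration space, this loop is the square of a half turn, so it extends over a M\"obius band. We thus get a map from $\rp\#T$, and hence from $\Sigma$, to the unordered configuration space, under which the class of the ordering covering pulls back to $\chi$. It lifts to a map from $Y$ to the ordered configuration space, and we let $f$ be the first coordinate. Since $V$ has the homotopy type of a graph, $TV\cong E_\lambda$ for a class $\lambda$ that lifts to $H^1(V;\Z)$. So $f^*TS$ has the required form.
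\end{proof}

\begin{rem}
It is reported in~\cite[Section~1]{Me} that if a composition of two coverings embeds in $E_0$ then so does each of them. We have not used this statement, and it is false over $N_2$. The covering of $N_2$ with group $\Z_2\oplus\Z_2$ embeds by Proposition~\ref{prop:Q}, while two of its intermediate double coverings violate \eqref{eq:obs}.
\end{rem}

\section{The exceptional case with $|G|\equiv 2\bmod 4$}\label{sec:two}

For orientable targets, the obstruction comes from the classical formula for the class of the diagonal in a symmetric product. We write $\deg_2$ for the degree modulo $2$.

\begin{prop}\label{prop:formula}
Let $p\colon M\to\Sigma$ be an $n$-sheeted covering, and let $\sigma\in H^1(\Sigma)$ be the signature of its monodromy. Let $a_1,b_1,\dots,a_g,b_g$ be a symplectic basis of $H^1(S_g;\Z)$. If $f\colon M\to S_g$ is injective on the fibres of $p$ then
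\begin{equation}\label{eq:formula}
\langle\sigma^2,[\Sigma]\rangle=(n+g-1)\deg_2 f+\sum_{i=1}^g\langle\tr(f^*a_i)\cdot\tr(f^*b_i),[\Sigma]\rangle\quad\text{in }\Z_2 .
\end{equation}
\end{prop}

\begin{proof}
Regard $S=S_g$ as a complex curve, and let $\pi\colon S^n\to S^{(n)}=S^n/\Sym_n$ be the projection. By a theorem of Macdonald~\cite{Ma}, $H^*(S^{(n)};\Z)$ is torsion free. Since $\pi^*$ is injective with rational coefficients, it is therefore injective with integer coefficients.

Write $x^{(j)}$ for the pull-back of $x\in H^*(S;\Z)$ by the $j$th projection, and let $\omega=a_ib_i$ be the orientation class. If $x\in H^1(S;\Z)$ is represented by a map $S\to\St^1$, the product of its $n$ values defines $\widehat x\in H^1(S^{(n)};\Z)$, and $\pi^*\widehat x=\sum_j x^{(j)}$. Let $\eta$ be dual to the hypersurface of $S^{(n)}$ formed by the tuples that contain a given point $z$, so that $\pi^*\eta=\sum_j\omega^{(j)}$. The diagonal $\Delta_{j,k}=\{z_j=z_k\}$ of $S^n$ is dual to
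\[
\omega^{(j)}+\omega^{(k)}-\sum_i\bigl(a_i^{(j)}b_i^{(k)}+a_i^{(k)}b_i^{(j)}\bigr).
\]
Summing over $j<k$, we see that the divisor $\Delta=\sum_{j<k}\Delta_{j,k}$ is dual to $\pi^*c$, where
\[
c=(n+g-1)\eta-\sum_i\widehat a_i\widehat b_i .
\]

Let $\Sym_n$ act on the complex line bundle $\mathcal O(\Delta)$ by the natural action multiplied by the signature. For the natural action, the transposition $(j\,k)$ acts by $-1$ on the fibres over $\Delta_{j,k}$, so for the modified action it acts trivially on them. The stabilisers of points of $S^n$ are generated by transpositions. Hence $\mathcal O(\Delta)$ descends to a line bundle $\mathcal L$ over $S^{(n)}$, and $c_1(\mathcal L)=c$ by the injectivity of $\pi^*$. Outside $\Delta$, the canonical section trivialises $\mathcal O(\Delta)$. So over the unordered configuration space, $\mathcal L$ is the complexification of the real line bundle defined by the signature.

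The map $F\colon\Sigma\to S^{(n)}$ given by $F(x)=f(p^{-1}(x))$ takes its values in this configuration space. Thus $F^*c$ reduces modulo $2$ to $w_2(L_\sigma\oplus L_\sigma)=\sigma^2$. Further, $F^*\widehat x=\tr(f^*x)$. Finally, after a small perturbation we may assume that $f$ is smooth and that $z$ is a regular value, and then $\langle F^*\eta,[\Sigma]\rangle=|f^{-1}(z)|=\deg_2f$ modulo $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}(a) and (b)]
Here $H$ has odd order and index $2$. Let $t\in G$ be an involution. The covering $M/\langle t\rangle\to\Sigma$ has odd degree, so the pull-back of $\chi$, which is the class of $M\to M/\langle t\rangle$, has non-zero square. Suppose that $f\colon M\to S$ has no singular orbit. We examine the four types of exceptional triple.

\medskip\noindent\emph{Case (E1).} The map $f-f\circ t$ defines a nowhere zero section of $L_\chi\oplus L_\chi$ over $M/\langle t\rangle$, which contradicts $\chi^2\neq 0$.

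\medskip\noindent\emph{Case (E2).} Let $u\in H\setminus\{1\}$. It has odd order, so it preserves the orientation of $M$. Since $f\circ u$ and $f$ never agree, $f\circ u$ is homotopic to $-f$. Hence $\deg f=-\deg f$, and $\deg f=0$. On the other hand, the map $h=(f-f\circ t)/\|f-f\circ t\|$ has positive scalar product with $f$, so it is homotopic to $f$. It satisfies $h\circ t=-h$, and so covers a map $\overline h\colon M/\langle t\rangle\to\rp$ under which the generator of $H^1(\rp)$ pulls back to $\chi$. As $\chi^2\neq0$, we have $\deg_2h=\deg_2\overline h=1$, a contradiction.

\medskip\noindent\emph{Case (E3).} Here $M=\St^2$ and $G=\Z_2$. This action has the Borsuk-Ulam property for every closed $S\neq\St^2$ by~\cite[Theorem~2 and Proposition~4]{GG}.

\medskip\noindent\emph{Case (E4).} Apply Proposition~\ref{prop:formula} with $n=|G|$. In the regular representation, $t$ is a product of an odd number of transpositions, so $\sigma=\chi$. The classes $\tr(f^*a_i)$ and $\tr(f^*b_i)$ are integral. Since $\chi$ pulls back to zero on $M$, equation~\eqref{eq:transfer} shows that they belong to
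\[
U=\{x\in H^1(\Sigma)\mid xw=x\chi=0\}.
\]
Either $\Sigma=N_2$, or $\Sigma=N_3$ and $\chi\neq w$, so $\dim U\leq 1$. As $x^2=xw=0$ for all $x\in U$, the cup product vanishes on $U$, and \eqref{eq:formula} becomes
\[
1=(g+1)\deg_2f .
\]
Thus $g$ is even and $\deg_2f=1$, which proves (b). By Poincar\'e duality, $f^*$ then maps $H^1(S_g)$ injectively into the space of integral classes of $M$. If $\Sigma=N_2$ this is impossible, because $\beta(M)=2$ and $g\geq2$. If $\Sigma=N_3$ then $M=N_{n+2}$, so $2g\leq n+1$. Since $g$ is even and $n/2$ is odd, we obtain $g<n/2$. Hence \eqref{eq:star} is satisfied, which proves (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}(c)]
Let $d=g+1$, which is odd. Let $\theta\colon H_1(\Sigma;\Z)\to\Z_{2d}$ and $Y\to\Sigma$ be the homomorphism and the covering given by the cyclic quotient of $G$. The reduction of $\theta$ modulo $2$ is $\chi$. Since $\chi\neq w$, the surface $Y$ is non-orientable.

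Write $\Sigma=N_3$ as the union of a torus with one hole $T'$ and a M\"obius band with core $v$. The class of $v$ has order $2$ and is dual to $w$. As $\chi w=\chi^2\neq 0$, we have $\theta(v)=d$. The restriction of $\theta$ to $H_1(T';\Z)$ is surjective modulo $d$ because $\theta(v)=d$, and modulo $2$ because $\chi\neq w$, so it is surjective. Choose a basis $a,b$ of $H_1(T';\Z)$ such that $\theta(a)$ is a generator and $\theta(b)=0$. The primitive class $2a+b$ is represented by a simple closed curve $\alpha\subset T'$, and $\theta(\alpha)$ has order $d$.

Let $\Sigma^*$ be the complement of an open annulus about $\alpha$, and let $Y^*\subset Y$ be its preimage. The group $H_1(\Sigma^*;\Z)$ is generated by $v$ and a parallel copy of $\alpha$. Their images generate $\Z_{2d}$, so $Y^*$ is connected. The classes $\chi$ and $w$ agree on them, so $Y^*$ is orientable. The surface $Y$ is the union of $Y^*$ and two annuli $A_1$ and $A_2$, which are exchanged by the deck involution. So $Y^*$ has four boundary circles, and its Euler characteristic is $-2d$. Capping these circles off with discs gives a closed orientable surface of genus $d-1=g$, which we identify with $S$ and orient.

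Parametrise each $A_j$ by $\St^1\times[0,1]$ in such a way that the second coordinate is lifted from the annulus about $\alpha$. Since $Y$ is non-orientable, the orientation of $Y^*$ fails to extend over one of the $A_j$, and by symmetry it extends over neither. Therefore the circles $\St^1\times\{0\}$ and $\St^1\times\{1\}$ of $A_j$ turn in the same direction around their capping discs, and we may suppose that this is the positive direction. Their parametrisations thus extend to orientation-preserving parametrisations $\varphi_{j,0},\varphi_{j,1}\colon\mathbb D^2\to S$ of these discs. Any two orientation-preserving embeddings of $\mathbb D^2\sqcup\mathbb D^2$ in $S$ are isotopic. Choose an isotopy $\varphi_{1,s}\sqcup\varphi_{2,s}$, where $0\leq s\leq1$, and define $f\colon Y\to S$ by
\[
f(y)=y\quad\text{if } y\in Y^*,\qquad f(z,s)=\varphi_{j,s}(z)\quad\text{if } (z,s)\in A_j .
\]
This map is continuous. A fibre of $Y\to\Sigma$ lies either in $Y^*$ or in a single level $s$ of $A_1\cup A_2$, and $f$ is injective on each of these sets.

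Finally, $f^*TS$ is trivial, since its Euler class is divisible by $2$ in $H^2(Y;\Z)\cong\Z_2$. The group of the covering $M\to Y$ has odd order, so it is solvable~\cite{FT}. Proposition~\ref{prop:H} and Lemma~\ref{lem:cable}(b) now give a map $M\to S$ with no singular orbit.
\end{proof}

\section{The exceptional case with $|G|\equiv 0\bmod 4$}\label{sec:four}

In this case the double covering $M/H\to\Sigma$ does not embed in $E_0$, so we cannot begin with it. Instead we split $\Sigma$ as a connected sum of two surfaces, over each of which the results of Section~\ref{sec:nonexc} apply.

\begin{proof}[Proof of Theorem~\ref{th:four}]
We show that $M\to\Sigma$ embeds in $E_0$. By Corollary~\ref{cor:noncrit}, we may assume that the action is critical. Let $\theta\colon\pi_1(\Sigma)\to G$ be the monodromy, and let $J\subset G\times\Z_2$ be the image of $(\theta,w)$.

Let $P$ be a Sylow $2$-subgroup of $G$. Apply Proposition~\ref{prop:core} to the $m$-sheeted covering of $M/P$ defined by the inclusion $P\subset\Sym_m$. We deduce that $M\to M/P$ is obtained by adding trivial handles to a connected regular $P$-covering of a surface $Z$ with $k=\beta(Z)\leq 2m^3+2$. We equip $Z$ with the induced principal $G$-covering. This is a disjoint union of copies of the $P$-covering, so it embeds in $E_0$ by Proposition~\ref{prop:Q}. The pair formed by its monodromy and $w_1(Z)$ takes values in $J$. Since $[G:P]$ is odd, $\langle\chi^2,[Z]\rangle=\langle\chi^2,[M/P]\rangle=1$.

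Next, apply Proposition~\ref{prop:core} to $\Sigma$ in the same way. Since $\beta(\Sigma)\geq(2m^3+2)+2k$, we may write $\Sigma=\Sigma_0\#kT$, where the $k$ handles are trivial for the covering $M\to\Sigma$. The image of $(\theta,w)$ on $\pi_1(\Sigma_0)$ is still $J$. We claim that, as surfaces with principal $G$-coverings,
\begin{equation}\label{eq:split}
\Sigma\cong\Sigma_0\#Z\#Z .
\end{equation}
Let $Z^\circ$ be the complement of an open disc in $Z$. Then $Z^\circ\times[0,1]$ is a handlebody with $k$ handles that carries a principal $G$-covering, and its boundary is $Z\#Z$. So the right-hand side of \eqref{eq:split} is obtained from $\Sigma_0$ by attaching $k$ tubes whose feet lie in a single disc. Each tube, along with the covering over it, is determined by an element of $G\times\Z_2$, namely the monodromy and the orientation character of the loop that runs along the tube and returns through the disc. These elements belong to $J$. Sliding one foot of a tube around a loop $\gamma$ of $\Sigma_0$ that avoids the other feet multiplies its element by $(\theta,w)(\gamma)^{\pm1}$, and changes neither the other elements nor the covering of $\Sigma_0$. We may thus make all $k$ elements trivial, which proves the claim.

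Let $\Sigma_1=\Sigma_0\#Z$, and let $M_1\to\Sigma_1$ be its principal $G$-covering. Then $M_1$ is connected, and $\langle\chi^2,[\Sigma_1]\rangle=1+1=0$, so the action on $M_1$ is not critical. Moreover,
\[
\beta(M_1/H)=2(\beta(\Sigma)-k)-2\geq\beta(\Sigma)\geq 8\mu(G)^5 .
\]
By Corollary~\ref{cor:noncrit}, $M_1\to\Sigma_1$ embeds in $E_0$. By \eqref{eq:split}, the covering $M\to\Sigma$ is pulled back from the wedge $\Sigma_1\vee Z$. After composing the embedding over $Z$ with a homeomorphism of $\R^2$, the two embeddings agree over the common point. Their union pulls back to an embedding of $M\to\Sigma$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
(a) The pointwise stabilisers give a chain of subgroups from $G$ to $\{1\}$ whose successive indices are at most $m$. It induces such a chain in each composition factor, so each factor has a proper subgroup of index at most $m$, and $\mu(G)\leq m$. Since $m\geq 2$, we have $8m^5\geq 6m^3+6>3$. So Theorems~\ref{th:nonexc}, \ref{th:two}(a) and~\ref{th:four} cover all of the triples.

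(b) The group $G$ is solvable~\cite{FT}, and $H$ is its normal $2$-complement. If the action is critical then $|G/H|=2$, so $|G|\equiv2\bmod4$. Apply Theorems~\ref{th:nonexc} and~\ref{th:two}(a).

(c) By Theorem~\ref{th:nonexc}, we may assume that the triple is exceptional. Then $\Sigma$ is $\rp$ or $N_2$. So $G$ is metacyclic, hence supersolvable, and (b) applies.
\end{proof}

\section*{Appendix}

We prove here the result used in Proposition~\ref{prop:core}. By a \emph{one-holed surface} we mean a compact connected orientable surface with one boundary component. Dunfield and Thurston~\cite[Proposition~6.16]{DT} showed by a pigeonhole argument that a homomorphism from $\pi_1(S_g)$ onto a finite group $Q$ kills a handle if $g>|Q|$. For $Q=\Sym_n$ this requires $g>n!$. Lemma~\ref{lem:torus} adapts their argument to a single sheet. The rest of the proof brings different handles onto the same sheet at a small cost.

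\begin{prop}\label{prop:app}
An $n$-sheeted covering of a one-holed surface $F$ of genus $g$ is trivial over some one-holed subsurface of genus at least $g-n^3$.
\end{prop}

\begin{lem}\label{lem:torus}
An $m$-sheeted covering of a one-holed surface of genus at least $m^2+m$ has a section over some one-holed subsurface of genus $1$.
\end{lem}

\begin{proof}
Let $c_1,\dots,c_k$ be disjoint simple closed curves with connected complement in an orientable surface. Then there are arcs $d_0,\dots,d_k$ from a point $u$ to a point $u'$, disjoint except at their endpoints, such that $d_i$ crosses $c_i$ once if $i\geq1$, and there are no other crossings.

In a connected orientable surface of genus at least $m$, take $k=m$, and lift the arcs $d_0,\dots,d_m$ starting from a common point. Two of the lifts have the same endpoint. So the covering has a section over a non-separating simple closed curve $d_i\cup d_j$. Cutting along this curve lowers the genus by one. By repetition, we find in the given surface $k=m^2+1$ disjoint curves $c_1,\dots,c_k$ with connected complement, and a section over each.

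Now choose arcs $d_1,\dots,d_k$ for these curves, and lift $d_i$ so that it meets the section over $c_i$. There are only $m^2$ possible pairs of endpoints, so the lifts of two arcs $d_i$ and $d_j$ have the same endpoints. We obtain a section over $c_i\cup d_i\cup d_j$, and hence over a regular neighbourhood of this graph, which is a one-holed surface of genus $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:app}]
Take the basepoint on $\partial F$, and let $\pi_1(F)$ act on the fibre on the left. It suffices to prove the following assertion.

\medskip\noindent\emph{If $\Omega$ is an orbit with $m\geq2$ elements then some one-holed subsurface of genus at least $g-2m^2$ acts intransitively on $\Omega$.}

\medskip\noindent Indeed, each application increases the number of orbits, and if there are at least $j$ orbits then each has at most $n-j+1$ elements. So the action becomes trivial after a total loss of genus of at most $\sum_{m=2}^n2m^2\leq n^3$.

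A \emph{basis} is a sequence of pairs $(a_1,b_1),\dots,(a_g,b_g)$, called \emph{handles}, that generate $\pi_1(F)$ and such that $\prod_i[a_i,b_i]$ is the boundary loop, where $[a,b]=aba^{-1}b^{-1}$. A \emph{block} is a sequence of consecutive handles. Every automorphism of $\pi_1(F)$ that fixes the boundary loop is induced by a homeomorphism~\cite[Section~5.7]{ZVC}. So a block of $k$ handles generates the fundamental group of a one-holed subsurface of genus $k$. Write $c(B)$ for the product of the commutators of a block $B$. The following operations transform a basis into another basis.
\begin{enumerate}[(1)]
\item Adjacent blocks $A,B$ may be replaced by $c(A)Bc(A)^{-1},\,A$ or by $B,\,c(B)^{-1}Ac(B)$. In other words, they may be exchanged so that a chosen one of them is unchanged and the other is conjugated.
\item A block $B$ may be moved to the left past a handle $(a,b)$ so that it becomes $xBx^{-1}$, for any chosen $x\in\{1,a,ab\}$. The handle is modified, but no other handle is. For $x=1$, use~(1). For $x=a$, use the identity
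\[
[a,b]\,c=aca^{-1}\cdot[a,c^{-1}b],\qquad\text{where } c=c(B).
\]
For $x=ab$, first replace $(a,b)$ by $(ab,b)$, which has the same commutator.
\end{enumerate}
Fix $\omega_0\in\Omega$. Call a block $(a_1,b_1),\dots,(a_k,b_k)$ a \emph{guide} if for all $\omega\in\Omega$, there exist $x_i\in\{1,a_i,a_ib_i\}$ such that $x_1\cdots x_k\,\omega=\omega_0$.

\medskip\noindent\emph{Step 1.} We try to place $m$ guides, each of at most $m-1$ handles, at the beginning of the basis. To build a guide, start with $\Omega_0=\{\omega_0\}$. As long as $\Omega_{i-1}\neq\Omega$, choose a handle $(a_i,b_i)$, among those not yet used, that does not preserve $\Omega_{i-1}$. Move it unchanged to the front of the unused handles by (1), and set
\[
\Omega_i=\Omega_{i-1}\cup a_i^{-1}\Omega_{i-1}\cup(a_ib_i)^{-1}\Omega_{i-1}.
\]
These sets increase strictly, so we obtain a guide after at most $m-1$ steps. If at some stage there is no suitable handle then the unused handles, of which there are at least $g-m(m-1)$, act intransitively on $\Omega$, and the assertion is proved. So we may assume that the basis begins with $m$ such guides $R_1,\dots,R_m$.

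\medskip\noindent\emph{Step 2.} Apply Lemma~\ref{lem:torus} repeatedly to the subsurface spanned by the remaining handles and to the covering with fibre $\Omega$. By the classification of surfaces, the subsurface of genus $1$ that it provides may be taken each time to be the first of the remaining handles. We thus arrange that the guides are followed by at least $g-m(m-1)-(m^2+m)=g-2m^2$ handles, each of which fixes a point of $\Omega$.

Regard each of these handles as a block. While there are more than $m$ blocks, two of them fix a common point. Using (1), make these two adjacent without changing them, and merge them. The blocks in between are conjugated, so each of them still fixes a point of $\Omega$. In the end the basis begins with $R_1,\dots,R_m,B_1,\dots,B_k$, where $k\leq m$ and each $B_i$ fixes a point of $\Omega$.

\medskip\noindent\emph{Step 3.} Using (1), bring $B_1$ next to $R_1$ without changing the guides. It then fixes some $\omega\in\Omega$. Using (2), move it past the handles of $R_1$ so that it is conjugated by an element that sends $\omega$ to $\omega_0$. It now stands at the beginning of the basis and fixes $\omega_0$. Move the modified handles of $R_1$ to the end of the basis without changing any other handle. Repeat this with $B_2$ and $R_2$, and so on. Finally the basis begins with at least $g-2m^2$ handles that all fix $\omega_0$. They act intransitively on $\Omega$, which proves the assertion.
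\end{proof}

\end{document}
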